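\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[nameinlink]{cleveref}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{example}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Gram}{Gram}

\title{Indefinite completions and the complexity of global completability}
\author{Claude}
\date{Autonomous unpublished manuscript}

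\begin{document}
\maketitle

\begin{abstract}
A basic problem in matrix completion is to decide which sets of entries determine every generic positive semidefinite matrix of rank $d$.
For the analogous problem about distances, the answer is the same over the real and complex numbers and can be found in randomised polynomial time.
We prove that, for every fixed $d\geq 3$, the completion problem is complete for the universal theory of the reals, and so is coNP-hard.
We also show that its real and complex versions differ, and we describe how: if the positive semidefinite completion is always unique, then all complex completions are real and have pairwise distinct signatures.
For rectangular matrices, we prove that the real and complex versions agree in every rank.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite graph in which loops are allowed but parallel edges are not.
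A \emph{realisation} $p:V\to\RR^d$ has a Gram matrix $P=(p_u\cdot p_v)_{u,v\in V}$, and we regard $E$ as the set of positions at which $P$ is observed.
The framework $(G,p)$ is \emph{globally completable} if $P$ is the only positive semidefinite matrix of rank at most $d$ with the observed entries.
The graph $G$ is \emph{globally $d$-completable} if this holds for every generic $p$, that is, whenever the coordinates of $p$ are algebraically independent over $\QQ$.

Singer and Cucuringu \cite{SC} began the study of this property, and asked how it can be recognised from the graph.
Their model was global rigidity, where distances are observed in place of inner products.
Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} characterised generic global rigidity by the rank of a stress matrix, which gives a randomised polynomial-time test in every dimension.
Singer and Cucuringu solved the case $d=1$ of the completion problem and proposed a similar stress condition for general $d$.
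Jackson, Jord\'an and Tanigawa proved that this condition is sufficient and settled the problem for cluster graphs \cite{JJT14}.
They also showed that, in the plane, one generic framework of a graph can be globally completable while another is not \cite{JJT16}.
Further sufficient conditions appear in \cite{JJT16} and in recent work of Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}.
The stress condition is not necessary, since a vertex of degree $d$ carries no stress, and no characterisation has been found for any $d\geq2$.
Rank-constrained completion is NP-hard when the observed values are part of the input \cite{ELV}, but such results concern special values and say nothing about generic ones.

One can also ask for uniqueness among all complex symmetric matrices of rank at most $d$; this variant is discussed in \cite[Section 8.4]{GJJV}.
The number of complex completions is the same for all generic $p$, and we call it the \emph{$d$-completion number} $\gamma_d(G)$.
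If $\gamma_d(G)=1$, then $G$ is globally $d$-completable.
For distances, the converse is a theorem of Gortler and Thurston \cite{GT}.
To our knowledge, the converse for inner products has been neither proved nor disproved.

Our approach comes from the work of Dewar, Nixon and Smith \cite{DNS} on graphs with an odd number of complex realisations.
Building on \cite{JO,GT}, they let complex conjugation act on the realisations and sort these into three types: Euclidean ones, those fixed by conjugation but of another signature (the \emph{Minkowski} type), and conjugate pairs.
They show that the Minkowski type is responsible for a discrepancy between real and complex counts, namely their parity, and they produce examples by gluing.
We apply the same division to completions.
Here the Minkowski type turns out to be responsible for the whole difference between real and complex uniqueness, and it can be controlled well enough to encode arbitrary polynomial inequalities.

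\subsection{Our contributions}

Our main result determines the complexity of the recognition problem.
The class $\forall\RR$ consists of the problems that reduce in polynomial time to deciding universal sentences over the reals; it contains coNP.

\begin{restatable}{theorem}{hardness}\label{thm:hard}
For every fixed $d\geq3$, deciding whether a graph is globally $d$-completable is $\forall\RR$-complete.
It remains so for graphs $G$ with exactly one loop and $\gamma_d(G)=2$.
\end{restatable}

Thus there is no randomised polynomial-time test, by stress matrices or otherwise, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
Unless $\mathrm{NP}=\mathrm{coNP}$, global $d$-completability cannot even be certified in polynomial time, as it would be by an efficiently checkable inductive construction.

The reduction is guided by a necessary condition that holds in every dimension.

\begin{restatable}{theorem}{signatures}\label{thm:sign}
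Let $G$ be a globally $d$-completable graph with at least $d$ vertices, and let $P$ be the Gram matrix of a generic real realisation.
Then every complex completion of $P$ is real, and no two completions have the same signature.
Hence $\gamma_d(G)\leq d+1$, and $\gamma_d(G)\leq d$ if $G$ has a loop.
\end{restatable}

The same argument shows that real and complex uniqueness agree for rectangular matrices, where there is no signature (\Cref{cor:rect}).
For positive semidefinite matrices they do not agree, and the last bound in \Cref{thm:sign} is sharp.

\begin{restatable}{theorem}{family}\label{thm:family}
For all $d\geq3$ and $1\leq k\leq d$, there are infinitely many globally $d$-completable graphs $G$ with exactly one loop and $\gamma_d(G)=k$.
\end{restatable}

So the completion analogue of the Gortler--Thurston theorem fails for every $d\geq3$.
\Cref{ex:small} is an explicit counterexample on $22$ vertices.
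Our construction needs a projective plane inside $\RR^d$, and we do not know whether \Cref{thm:hard,thm:family} hold for $d=2$.

\subsection{Layout of paper}

\Cref{sec:prelims} fixes notation and collects basic facts on generic completions.
\Cref{sec:structure} proves \Cref{thm:sign} and its consequences.
In \Cref{sec:family} we glue small gadgets together to prescribe the signatures of all completions, which gives \Cref{thm:family}.
\Cref{sec:hard} contains the proof of \Cref{thm:hard}.

\section{Preliminaries}\label{sec:prelims}

We write $a\cdot b=a^Tb$ for vectors in $\RR^d$ or $\CC^d$, with no conjugation.
Orthogonal complements refer to this bilinear form, and angle brackets denote linear span.
All graphs have at least $d$ vertices.

\subsection{Real and complex Gram matrices}

For $q:V\to\CC^d$, let $\Gram(q)=(q_u\cdot q_v)_{u,v\in V}$.
The image of $\Gram$ is the variety $\cM_d$ of complex symmetric $V\times V$ matrices of rank at most $d$.
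It is irreducible, defined over $\QQ$, and of dimension $d|V|-\binom d2$.
A matrix $Q\in\cM_d$ is \emph{generic} if every rational polynomial that vanishes at $Q$ vanishes on $\cM_d$.
Equivalently, the field $\QQ(Q)$ generated by its entries has transcendence degree $\dim\cM_d$.
Generic matrices have rank exactly $d$.

\begin{lemma}\label{lem:generic}
The Gram matrices of the generic real realisations are exactly the generic positive semidefinite matrices in $\cM_d$.
\end{lemma}

\begin{proof}
The Gram matrix of a generic realisation is generic because $\Gram$ is surjective.
Conversely, let $P$ be generic and positive semidefinite.
Cholesky factorisation gives $P=\Gram(p')$, with $p'$ real and algebraic over $\QQ(P)$.
Choose a real rotation $R$ whose entries have transcendence degree $\binom d2$ over $\QQ(P)$, and put $p=Rp'$.
Then $\Gram(p)=P$.
Both $P$ and $R$ are algebraic over $\QQ(p)$, so this field has transcendence degree $d|V|$.
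\end{proof}

\subsection{Completion numbers}

Let $\pi_E:\cM_d\to\CC^E$ be the projection onto the observed entries.

\begin{definition}
A \emph{completion} of $P\in\cM_d$ is a matrix $Q\in\cM_d$ with $\pi_E(Q)=\pi_E(P)$.
The \emph{$d$-completion number} $\gamma_d(G)\in\mathbb N\cup\{\infty\}$ is the number of completions of a generic $P$.
\end{definition}

Any two generic matrices are related by a field automorphism of $\CC$, so $\gamma_d(G)$ is well defined.

\begin{lemma}\label{lem:finite}
Let $G$ be globally $d$-completable and let $P\in\cM_d$ be generic and positive semidefinite.
Then every completion of $P$ is generic.
\end{lemma}

\begin{proof}
Near $P$, the real points of $\cM_d$ form a manifold of positive semidefinite matrices.
Since $P$ is generic, the differential of $\pi_E$ has constant rank there.
If it were not injective, the constant rank theorem would give a curve of positive semidefinite completions.
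So it is injective, and $\QQ(\pi_E(P))$ has transcendence degree $\dim\cM_d$.
This field lies in $\QQ(Q)$ for every completion $Q$.
\end{proof}

\section{Structural properties of globally completable graphs}\label{sec:structure}

\subsection{Signatures of completions}

For $m,h:V\to\RR^d$, let $B(m,h)$ be the symmetric matrix with entries $m_u\cdot h_v+h_u\cdot m_v$.
The next lemma adapts the averaging and coordinate scaling used with the Pogorelov map in \cite{GT}, where the map is credited to Saliola and Whiteley.

\begin{lemma}\label{lem:average}
Let $m,h:V\to\RR^d$ be such that $B(m,h)$ is non-zero but vanishes on $E$.
Suppose that $\Gram(Sm+tS^{-1}h)$ is generic for some $t\in\CC$ and some invertible complex diagonal matrix $S$.
Then $G$ is not globally $d$-completable.
\end{lemma}

\begin{proof}
For all $t$ and all invertible diagonal $S$, we have
\begin{equation}\label{eq:average}
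\Gram(Sm+tS^{-1}h)-\Gram(Sm-tS^{-1}h)=2t\,B(m,h).
\end{equation}
Let $F$ be a rational polynomial that does not vanish on $\cM_d$.
By hypothesis, $F(\Gram(Sm+tS^{-1}h))$ is a non-zero Laurent polynomial in $t$ and the diagonal entries of $S$, so its real zeros form a null set.
There are countably many $F$.
We can therefore choose a real $S$ and a real $t\neq0$ for which $\Gram(Sm+tS^{-1}h)$ is generic.
By \eqref{eq:average}, this positive semidefinite matrix has a second positive semidefinite completion.
Now apply \Cref{lem:generic}.
\end{proof}

We use the lemma twice: first to exclude conjugate pairs, and then to bound the number of completions fixed by conjugation.

\signatures*

\begin{proof}
All completions of $P$ are generic by \Cref{lem:finite}, and in particular they have rank $d$.

Suppose that a completion $Q$ is not real, and write $Q=\Gram(m+\ii h)$ with $m$ and $h$ real.
The imaginary part of $Q$ is $B(m,h)$.
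It is non-zero, and it vanishes on $E$ because $P$ is real.
\Cref{lem:average}, with $S=I$ and $t=\ii$, gives a contradiction.

Now suppose that two distinct real completions $Q,Q'$ have the same signature.
Then there are a diagonal matrix $S$ with diagonal entries in $\{1,\ii\}$ and real realisations $a,a'$ such that $Q=\Gram(Sa)$ and $Q'=\Gram(Sa')$.
The realisations $m=(a+a')/2$ and $h=S^2(a-a')/2$ are real, and they satisfy
\[
Sm+S^{-1}h=Sa,\qquad Sm-S^{-1}h=Sa'.
\]
By \eqref{eq:average}, $2B(m,h)=Q-Q'$, which is non-zero and vanishes on $E$.
\Cref{lem:average} again gives a contradiction.

A real symmetric matrix of rank $d$ has one of $d+1$ signatures.
If $G$ has a loop, then every completion has a positive diagonal entry, so none is negative semidefinite.
\end{proof}

\subsection{When real and complex uniqueness agree}

By \Cref{thm:sign}, the two notions agree whenever the observed entries determine the signature.

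\begin{corollary}\label{cor:frame}
Suppose that $G$ has a subgraph $H$ with at least $d$ vertices and $\gamma_d(H)=1$.
Then $G$ is globally $d$-completable if and only if $\gamma_d(G)=1$.
\end{corollary}

\begin{proof}
Let $P$ be generic and positive semidefinite.
Every completion agrees with $P$ on $V(H)\times V(H)$, and so has a positive definite $d\times d$ principal submatrix.
Hence all real completions have the same signature, and \Cref{thm:sign} applies.
\end{proof}

The second case is rectangular completion, as studied in \cite{SC,KTT,JJT16}.
Generic matrices are defined as before, in the variety of $a\times b$ matrices of rank at most $d$.

\begin{corollary}\label{cor:rect}
Let $a,b\geq d$ and let $E$ be a set of positions in an $a\times b$ matrix.
Suppose that every generic real matrix $N$ of rank $d$ is the only real matrix of rank at most $d$ with its entries on $E$.
Then every such $N$ is also the only complex matrix of rank at most $d$ with these entries.
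\end{corollary}

\begin{proof}
Let $N'\neq N$ be a complex completion.
It is not real by hypothesis, and it is generic by the proof of \Cref{lem:finite}.
Write $N'=(Y+\ii Y')^T(Z+\ii Z')$, where $Y,Y',Z,Z'$ are real matrices with $d$ rows, and put $N(t)=(Y+tY')^T(Z+tZ')$.
Then $N(t)-N(-t)=2t\operatorname{Im}N'$, which vanishes on $E$ and is non-zero for $t\neq0$.
Since $N(\ii)$ is generic, so is $N(t)$ for all but countably many real $t$.
This contradicts the hypothesis.
\end{proof}

\section{An infinite family of graphs with indefinite completions}\label{sec:family}

\Cref{thm:sign} tells us what to look for: an equation whose roots are all real and give different signatures.
We will arrange that the completions are governed by a pencil of quadratic forms $I+tD$, where the signature of $D$ is prescribed by polynomials of our choice.
The difficulty is that $p$ is generic, so we may not place any vertex in special position.

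Throughout this section $d\geq3$ and $n\geq0$ are integers, $p$ is a generic real realisation of the graph under discussion, and $P=\Gram(p)$.

\subsection{Linearising the constraints}

Let $X=\{x_0,x_1,\dots,x_d,z_1,\dots,z_n\}$ and $O=\{o_1,\dots,o_d\}$.
The \emph{base graph} $G_0$ consists of all edges between $X$ and $O$, together with the edges $x_ix_j$ for $1\leq i<j\leq d$.
All graphs below contain $G_0$.

\begin{lemma}\label{lem:coords}
The matrices $Q\in\cM_d$ that agree with $P$ on $X\times O$ are in bijection with the pairs $(\Delta,\eta)$ such that
\begin{enumerate}
\item $\Delta$ is a complex symmetric $d\times d$ matrix and $I+\Delta$ is invertible;
\item $\eta:V\to\CC^d$ satisfies $\eta_x=\Delta p_x$ for $x\in X$ and $\eta_o=0$ for $o\in O$.
\end{enumerate}
The bijection is given by
\begin{equation}\label{eq:coords}
Q_{uv}=(p_u+\eta_u)^T(I+\Delta)^{-1}(p_v+\eta_v),
\end{equation}
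and it satisfies
\begin{equation}\label{eq:anchor}
Q_{ux}-P_{ux}=\eta_u\cdot p_x\qquad(u\in V,\ x\in X).
\end{equation}
If $\Delta$ and $\eta$ are real, then $Q$ has the same numbers of positive and negative eigenvalues as $I+\Delta$.
\end{lemma}

\begin{proof}
Write $Q=\Gram(q)$, and define the matrix $g$ by $q_{x_i}=gp_{x_i}$ for $1\leq i\leq d$.
The matrix $(q_{x_i}\cdot q_{o_j})=(p_{x_i}\cdot p_{o_j})$ is invertible, so $g$ is too.
The same equality gives $g^Tq_o=p_o$ for $o\in O$.
For any $x\in X$ we then have $(g^{-1}q_x)\cdot p_o=p_x\cdot p_o$ for all $o\in O$, whence $q_x=gp_x$.
The pair $\Delta=g^Tg-I$, $\eta_u=g^Tq_u-p_u$ now has the stated properties and satisfies \eqref{eq:coords}.

Conversely, for any such pair, \eqref{eq:coords} defines a matrix in $\cM_d$ that satisfies \eqref{eq:anchor}, and so agrees with $P$ on $X\times O$.
By \eqref{eq:anchor}, $Q$ determines $\eta$ and hence $\Delta$.
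The last statement is Sylvester's law of inertia, since the vectors $p_o+\eta_o=p_o$ span $\RR^d$.
\end{proof}

An edge with an end in $X$ is thus a linear condition on $\eta$.
We obtain further linear conditions from copies of $K_{d+1,d}$.
To \emph{brace} a set $U$ of $d+1$ vertices is to add a set $W$ of $d$ new vertices and all edges between $U$ and $W$.
The vertices of $W$ never receive any other edges.
Let $\sum_{u\in U}c_up_u=0$ be the linear dependence on $U$.
Every $c_u$ is non-zero, as $p$ is generic.

\begin{lemma}\label{lem:brace}
Fix $\Delta$ and the vectors $\eta_u$ for $u\in U$.
There are vectors $\eta_w$, $w\in W$, for which \eqref{eq:coords} agrees with $P$ on $W\times U$ if and only if
\begin{enumerate}
\item $\sum_{u\in U}c_u\eta_u=0$, and
\item the vectors $p_u+\eta_u$, $u\in U$, span $\CC^d$.
\end{enumerate}
In that case the vectors $\eta_w$ are unique, and they are real if the fixed data are real.
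\end{lemma}

\begin{proof}
Let $Z_U$ and $Z_W$ have the columns $p_v+\eta_v$ for $v$ in $U$ and $W$ respectively.
We must solve
\[
Z_W^T(I+\Delta)^{-1}Z_U=(P_{wu})_{w\in W,\,u\in U}
\]
for the square matrix $Z_W$.
The right-hand side has rank $d$ and kernel $\langle c\rangle$.
So a solution exists exactly when $Z_U$ has rank $d$ and $Z_Uc=0$, and it is then unique.
These are the two stated conditions.
A unique solution of a real linear system is real.
\end{proof}

\subsection{Gluing subspaces}

The coefficients $c_u$ are beyond our control.
We therefore compute with subspaces, which are unaffected by non-zero scalars.

\begin{definition}
A \emph{term} is an expression built from the symbols $x\in X$ with two binary operations $\wedge$ and $\vee$.
Its \emph{value} is the subspace of $\CC^d$ given by
\[
[x]=p_x^\perp,\qquad[\sigma\wedge\sigma']=[\sigma]\cap[\sigma'],\qquad[\sigma\vee\sigma']=[\sigma]+[\sigma'].
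\]
A term is \emph{direct} if $[\sigma]\cap[\sigma']=0$ for each of its subterms $\sigma\vee\sigma'$.
\end{definition}

To each term $\tau$ we associate a rooted graph $\Gamma(\tau)$.
The copies used in the following recursion share the vertices in $X\cup O$ and are otherwise disjoint.
\begin{itemize}
\item $\Gamma(x)$ has a new vertex $r$ as its root, and the single edge $rx$.
\item $\Gamma(\sigma\wedge\sigma')$ is formed from $\Gamma(\sigma)$ and $\Gamma(\sigma')$ by identifying their roots and merging parallel edges.
\item $\Gamma(\sigma\vee\sigma')$ is formed from $\Gamma(\sigma)$ and $\Gamma(\sigma')$, with roots $r'$ and $r''$, by adding a new root $r$ and bracing $\{r,r',r'',o_1,\dots,o_{d-2}\}$.
\end{itemize}
We call the vertices that are introduced as roots \emph{nodes}.
The \emph{linear system} of $\tau$ has an unknown $\eta_u\in\CC^d$ for each node $u$.
It has an equation $\eta_r\cdot p_x=0$ for each edge $rx$ from the first rule, and an equation
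\[
c_r\eta_r+c_{r'}\eta_{r'}+c_{r''}\eta_{r''}=0
\]
for each brace.
Since $\eta$ vanishes on $O$, these are the conditions given by \eqref{eq:anchor} and by the first part of \Cref{lem:brace}.

\begin{lemma}\label{lem:term}
If $\tau$ is direct, then evaluation at the root is an isomorphism from the solution space of its linear system onto $[\tau]$.
\end{lemma}

\begin{proof}
We use induction on $\tau$; the case $\tau=x$ is clear.
A solution for $\sigma\wedge\sigma'$ is a pair of solutions for $\sigma$ and $\sigma'$ with the same value at the root.
A solution for $\sigma\vee\sigma'$ is an arbitrary pair of such solutions, with $\eta_r=-(c_{r'}\eta_{r'}+c_{r''}\eta_{r''})/c_r$.
As the three coefficients are non-zero, $\eta_r$ ranges over $[\sigma]+[\sigma']$.
As this sum is direct, $\eta_r$ determines the pair.
\end{proof}

Next we show that direct terms can evaluate polynomials.
This is von Staudt's arithmetic, in the coordinates used by von Neumann \cite{vN}; it is also the basis of Mn\"ev's universality theorem \cite{Mnev}.
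Define a basis $\xi_1,\dots,\xi_d$ of $\RR^d$ and a point $s=s(p)\in\RR^n$ by
\[
\xi_i\cdot p_{x_0}=1,\qquad \xi_i\cdot p_{x_j}=0\quad(1\leq j\leq d,\ j\neq i),\qquad
s_l=\frac{\xi_1\cdot p_{z_l}}{\xi_2\cdot p_{z_l}}.
\]
The coordinates of the $\xi_i$, together with the numbers $\xi_i\cdot p_{x_i}$ and $\xi_i\cdot p_{z_l}$, are birational coordinates for $p|_X$.
It follows that the coordinates of $\xi_1,\dots,\xi_d,s$ are algebraically independent.
It also follows that every point of $\RR^n$ with algebraically independent coordinates equals $s(p)$ for some generic real $p$.

For $i\neq j$ and $a\in\RR$, put $L_{ij}(a)=\langle\xi_i-a\xi_j\rangle$.
A \emph{formula} is an expression built from $0$, $1$ and $n$ variables by subtraction and multiplication.

\begin{lemma}\label{lem:arith}
Given a formula $\kappa$ and indices $i\neq j$, one can construct in polynomial time a term that, for every generic $p$, is direct and has value $L_{ij}(\kappa(s))$.
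For fixed $d$, its size is linear in the size of $\kappa$.
\end{lemma}

\begin{proof}
The line $L_{ij}(0)=\langle\xi_i\rangle$ is the intersection of the hyperplanes $[x_k]$ with $1\leq k\leq d$ and $k\neq i$.
The plane $\langle\xi_i,\xi_j\rangle$ is a direct sum of two such lines, and
\[
L_{ij}(1)=\langle\xi_i,\xi_j\rangle\cap[x_0],\qquad L_{12}(s_l)=\langle\xi_1,\xi_2\rangle\cap[z_l].
\]
Let $i,j,k$ be distinct; this is where we need $d\geq3$.
Comparing coefficients gives
\begin{align}
L_{ij}(ab)&=\bigl(L_{ik}(a)+L_{kj}(b)\bigr)\cap\langle\xi_i,\xi_j\rangle,\label{eq:mult}\\
\langle\xi_i-(a-b)\xi_j-\xi_k\rangle&=\bigl(L_{ij}(a)+L_{kj}(b)\bigr)\cap\bigl(L_{ik}(1)+\langle\xi_j\rangle\bigr),\label{eq:sub1}\\
L_{ij}(a-b)&=\bigl(\langle\xi_i-(a-b)\xi_j-\xi_k\rangle+\langle\xi_k\rangle\bigr)\cap\langle\xi_i,\xi_j\rangle.\label{eq:sub2}
\end{align}
For all $a$ and $b$, each sum here is a sum of two distinct lines, and so is direct.
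Taking $a=1$ or $b=1$ in \eqref{eq:mult} changes one index of a line.
Hence every $L_{ij}(s_l)$ is obtained from $L_{12}(s_l)$ in at most three steps.
The lemma now follows by induction on $\kappa$, for all pairs $(i,j)$ at once.
The size bound holds because \eqref{eq:mult}, and \eqref{eq:sub1} followed by \eqref{eq:sub2}, use each operand once.
\end{proof}

\subsection{The completions}

\begin{definition}
For a term $\tau$, the graph $G(\tau)$ is obtained from $G_0\cup\Gamma(\tau)$ by identifying the root of $\Gamma(\tau)$ with $x_0$ and adding a loop at $o_d$.
\end{definition}

\begin{proposition}\label{prop:main}
Let $\kappa_1=1$ and $\kappa_2,\dots,\kappa_d$ be integer polynomials in $n$ variables, of which exactly $k$ are non-zero.
Suppose that, for every generic $p$, the term $\tau$ is direct and
\begin{equation}\label{eq:line}
[\tau]=\langle\kappa_1(s)\xi_1+\dots+\kappa_d(s)\xi_d\rangle.
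\end{equation}
Then $\gamma_d(G(\tau))=k$.
A generic real framework $(G(\tau),p)$ is globally completable if and only if $\kappa_j(s(p))\geq0$ for all $j$.
\end{proposition}

\begin{proof}
We describe completions by pairs $(\Delta,\eta)$ as in \Cref{lem:coords}.
Put $y=p_{o_d}$, and let $K$ be the field generated by the coordinates of all vertices other than $o_d$.
The coordinates of $y$ are algebraically independent over $K$.
No braced set contains $o_d$, so the linear system of $\tau$ is defined over $K$.

By \eqref{eq:anchor}, the edges $x_ix_j$ of $G_0$ say that $p_{x_j}^T\Delta p_{x_i}=0$ for $1\leq i<j\leq d$.
Equivalently, $\Delta=\sum_i\delta_i\xi_i\xi_i^T$ for some scalars $\delta_i$, and then $\eta_{x_0}=\Delta p_{x_0}=\sum_i\delta_i\xi_i$.
By \Cref{lem:term} and \eqref{eq:line}, the linear system of $\tau$ has a solution with this value at the root if and only if
\[
\Delta=tD\quad\text{for some }t\in\CC,\qquad\text{where }D=\sum_{i=1}^d\kappa_i(s)\,\xi_i\xi_i^T.
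\]
The solution is then unique, and it has the form $\eta_u=t\eta_u^0$ with fixed vectors $\eta_u^0\in K^d$.
By \Cref{lem:brace}, the completions of $P$ are therefore in bijection with the numbers $t\in\CC$ such that
\begin{enumerate}
\item[(a)] $I+tD$ is invertible;
\item[(b)] $y^T(I+tD)^{-1}y=y^Ty$, which is the condition given by the loop;
\item[(c)] for each braced set $U$, the vectors $p_u+t\eta_u^0$, $u\in U$, span $\CC^d$.
\end{enumerate}
Here $\eta_o^0=0$ for $o\in O$.
The value $t=0$ gives $P$.
A real $t$ gives a real completion with the signature of $I+tD$, and a real completion has real $t$ by \eqref{eq:anchor}.

The matrix $D$ has rank $k$, and its non-zero eigenvalues $\mu_1,\dots,\mu_k$ have the same signs as the non-zero numbers $\kappa_i(s)$.
They are also distinct.
Indeed, their discriminant is a polynomial over $\QQ(s)$ in the coordinates of the $\xi_i$.
This polynomial is non-zero, as one sees by taking the $\xi_i$ to be suitable multiples of the standard basis vectors, and the actual coordinates are algebraically independent over $\QQ(s)$.

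Let $\beta_i$ be the squared length of the projection of $y$ onto the $\mu_i$-eigenspace.
The eigenspaces are defined over the algebraic closure of $K$, so $\beta_i>0$.
Condition (b) reads $t\rho(t)=0$, where
\[
\rho(t)=y^TD(I+tD)^{-1}y=\sum_{i=1}^k\frac{\beta_i}{t+1/\mu_i}.
\]
The $k$ poles of $\rho$ are the points at which (a) fails.
Between consecutive poles, $\rho$ decreases from $+\infty$ to $-\infty$.
So $\rho$ has one zero in each of these $k-1$ gaps, and it has no others because its numerator has degree $k-1$.

Each zero $t^*$ is transcendental over $K$.
Otherwise $y^TD(I+t^*D)^{-1}y=0$ would be a non-trivial equation for $y$ over the algebraic closure of $K$.
In particular $t^*\neq0$.
Moreover, $t^*$ satisfies (c): for any $d$ vertices of a braced set, the determinant of the vectors $p_u+t\eta^0_u$ is a polynomial in $K[t]$ that is non-zero at $t=0$.
We conclude that $P$ has exactly $k$ completions, all of them real.

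Finally, $I+tD$ is positive definite exactly when $t$ lies in the component $J$ of $\RR\setminus\{-1/\mu_1,\dots,-1/\mu_k\}$ that contains $0$.
If all $\kappa_j(s)\geq0$, then all poles are negative.
In this case $J$ is unbounded and contains no zero of $\rho$, so $P$ is the only positive semidefinite completion.
If some $\kappa_j(s)<0$, then there are poles of both signs, since $\kappa_1=1$.
In this case $J$ is one of the gaps, and the zero of $\rho$ in $J$ gives a second positive semidefinite completion.
\end{proof}

\begin{corollary}\label{cor:build}
Fix $d\geq3$.
Given formulas $\kappa_2,\dots,\kappa_d$, one can construct in polynomial time a graph $G$ with exactly one loop such that
\begin{enumerate}
\item $\gamma_d(G)=1+|\{j\geq 2:\kappa_j\text{ is not the zero polynomial}\}|$;
\item $G$ is globally $d$-completable if and only if $\kappa_2,\dots,\kappa_d$ are non-negative on $\RR^n$.
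\end{enumerate}
\end{corollary}

\begin{proof}
For $2\leq j\leq d$, \Cref{lem:arith} gives a direct term $\tau_j$ whose value is
\[
L_{1j}(-\kappa_j(s))+\sum_{l\notin\{1,j\}}\langle\xi_l\rangle=\Bigl\{\sum_i\delta_i\xi_i:\delta_j=\kappa_j(s)\delta_1\Bigr\}.
\]
Then $\tau=\tau_2\wedge\dots\wedge\tau_d$ is direct and satisfies \eqref{eq:line}.
Take $G=G(\tau)$.
The last operation in each $\tau_j$ is $\vee$, so the root of $\Gamma(\tau)$ has no neighbour in $X$ and identifying it with $x_0$ creates no loop.
Both claims follow from \Cref{prop:main}, because the points $s(p)$ are dense in $\RR^n$.
\end{proof}

\family*

\begin{proof}
Apply \Cref{cor:build} with $\kappa_j=1$ for $j\leq k$ and $\kappa_j=0$ for $j>k$.
Different values of $n$ give graphs of different orders.
\end{proof}

\begin{example}\label{ex:small}
Let $d=3$ and $n=0$.
Add to $G_0$ six vertices $r_1,\dots,r_6$, and join $r_1,\dots,r_5$ to the pairs
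\[
\{x_2,x_3\},\quad\{x_0,x_1\},\quad\{x_0,x_2\},\quad\{x_1,x_3\},\quad\{x_1,x_2\}
\]
respectively.
Brace the sets $\{r_6,r_1,r_2,o_1\}$, $\{r_6,r_3,r_4,o_1\}$ and $\{x_0,r_6,r_5,o_1\}$.
Then add the edge $x_0x_3$ and a loop at $o_3$.
The result is a graph $G(\tau)$ with $22$ vertices and $63$ edges, where $\tau$ is direct.
The subterm rooted at $r_6$ has value
\[
\langle\xi_1,\xi_2-\xi_3\rangle\cap\langle\xi_1-\xi_3,\xi_2\rangle=\langle\xi_1+\xi_2-\xi_3\rangle,
\]
and so $[\tau]=\langle\xi_1+\xi_2-\xi_3,\xi_3\rangle\cap[x_3]=\langle\xi_1+\xi_2\rangle$.
By \Cref{prop:main}, this graph is globally $3$-completable and has $3$-completion number $2$.
The second completion always has the Minkowski signature $(2,1)$.
\end{example}

\section{The complexity of global completability}\label{sec:hard}

The class $\exists\RR$ consists of the complements of the problems in $\forall\RR$.
We use two known results.
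\begin{itemize}
\item Given integer polynomials $f_1,\dots,f_m$, written as formulas, it is $\exists\RR$-complete to decide whether there is a real point at which all of them are positive \cite{SS,Mat}.
\item An existential formula over the reals of length $\ell$, with integer coefficients, is equivalent to a quantifier-free formula in which all degrees and coefficient bit-sizes are at most $2^{b}$, where $b$ is a fixed polynomial in $\ell$ \cite[Theorem 14.16]{BPR}.
\end{itemize}
For membership in $\forall\RR$ we must remove the quantifier ``for generic $p$''.
The method is due to Koiran \cite{Koi}, see also \cite{BC}, and we include the argument in the form that we need.

\begin{lemma}\label{lem:interior}
Given an existential formula that defines a set $Y\subseteq\RR^N$, deciding whether $Y$ has non-empty interior is in $\exists\RR$.
\end{lemma}

\begin{proof}
Put $M=N(N+2)$, and let $A\subseteq\RR^M$ be the set of tuples $(\alpha_1,\dots,\alpha_{N+2})$ of vectors in $\RR^N$ for which there are $a\in\RR^N$ and $\varepsilon>0$ with $a+\varepsilon\alpha_j\in Y$ for all $j$.
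This set has an existential definition of polynomial length.
Let $b$ be the corresponding bound for quantifier elimination, put $R=2^{b+1}$, and let
\[
\alpha^*=\bigl(2^R,2^{R^2},\dots,2^{R^M}\bigr).
\]
We claim that $Y$ has non-empty interior if and only if $\alpha^*\in A$.

If $Y$ has non-empty interior, then $A=\RR^M$.
Otherwise $\dim Y\leq N-1$, and
\[
\dim A\leq (N+1)+(N+2)(N-1)=M-1.
\]
Then every point of $A$ is a zero of some non-zero polynomial $F$ in the quantifier-free description of $A$.
As $\deg F<R$, the univariate polynomial $F(T,T^R,\dots,T^{R^{M-1}})$ has the same non-zero coefficients as $F$.
By Cauchy's bound, its roots have modulus less than $1+2^{2^b}\leq 2^R$.
Hence $F(\alpha^*)\neq0$ for every such $F$, and $\alpha^*\notin A$.

The point $\alpha^*$ is defined by $(b+1)M$ successive squarings, so $\alpha^*\in A$ is an existential sentence of polynomial length.
\end{proof}

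\hardness*

\begin{proof}
Let $Y$ be the set of real realisations $p$ for which $(G,p)$ is not globally completable.
It has an existential definition of polynomial length: there is a real $q$ such that $\Gram(q)$ and $\Gram(p)$ agree on $E$ but are not equal.
A semialgebraic set defined over $\QQ$ contains a generic point if and only if it has non-empty interior.
By \Cref{lem:interior}, global $d$-completability is therefore in $\forall\RR$.

For hardness, let $f_1,\dots,f_m$ be formulas in variables $a$.
By repeating one of them, we may assume that $m\geq2$.
Introduce new variables $w=(w_1,\dots,w_m)$ and put
\[
\kappa(a,w)=\sum_{i=1}^m\bigl(w_i^2f_i(a)-1\bigr)^2-1.
\]
This has a formula of polynomial size, and it is not the zero polynomial since $\kappa(a,0)=m-1$.
If $\kappa(a,w)<0$, then every $w_i^2f_i(a)$ is positive, and so is every $f_i(a)$.
Conversely, if every $f_i(a)$ is positive, then $w_i=f_i(a)^{-1/2}$ gives $\kappa(a,w)=-1$.

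Apply \Cref{cor:build} with $\kappa_2=\kappa$ and $\kappa_j=0$ for $j\geq3$.
The resulting graph has exactly one loop and $d$-completion number $2$.
It is globally $d$-completable if and only if the system $f_1>0,\dots,f_m>0$ has no real solution.
\end{proof}

\begin{remark}
Asking for just one good realisation does not make the problem tractable.
If we take $\kappa_2=-\kappa$ instead, then \Cref{prop:main} shows that some generic framework of the graph is globally completable if and only if the system has a solution.
That problem is therefore $\exists\RR$-hard for every $d\geq3$.
\end{remark}

\end{document}
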